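\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcounter{num}[section]
\newcommand{\parag}{\medskip\stepcounter{num}\thesection.\arabic{num}.~}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{prop}{\indent Proposition}
\newtheorem{lemma}[prop]{\indent Lemma}

\title{The Poisson traces of $\h\oplus\h^*/W$ in rank $2$:\\
a proof by three brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\parag A finite group $G$ acting linearly and symplectically on a complex
vector space $V$ of dimension $2l$ has two algebras of invariants: the Poisson
algebra $\C[V]^G$, and its deformation $A_l(\C)^G$ inside the Weyl algebra.
Their trace groups are
$$HP_0(V/G)=\frac{\C[V]^G}{\{\C[V]^G,\C[V]^G\}},\qquad
HH_0(A_l(\C)^G)=\frac{A_l(\C)^G}{[A_l(\C)^G,A_l(\C)^G]}.$$
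The first is finite-dimensional \cite{BEG}. The dimension of the second is the
number of conjugacy classes of elements of $G$ that fix no nonzero vector
\cite{AFLS}. Neither fact will be used here.

\parag Take for $G$ a Weyl group $W$, acting diagonally on $V=\h\oplus\h^*$.
Alev and Foissy \cite{AF} proved that the two dimensions agree in types $A_2$,
$B_2$ and $G_2$. They use an action of $\mathfrak{sl}(2)$ to reduce the problem
to the even powers of one quadratic polynomial $D$. Then, in each type, they
eliminate the high powers by means of suitable highest weight vectors, and
expand a Poincar\'e series to show that the low powers survive.

\parag Several other proofs have appeared. Butin \cite{Bu} recovered type $B_2$
from a functional equation of \cite{BEG}. Etingof and Schedler treated types
$B_n$ and $A_n$ in all ranks \cite{ES1,ES2}. The closest work is that of
Etingof, Gong, Pacchiano, Ren and Schedler \cite[\S7]{EGPRS}. They compute the
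larger space $\C[V]/\{\C[V]^G,\C[V]\}$ for all the groups $G(m,p,2)$, and in
particular obtain the equality for every dihedral group. On the Hochschild side
they rely, as does \cite{AF}, on \cite{AFLS}, which goes through a Morita
equivalence and the homology of a crossed product.

\parag This note gives a short, self-contained proof of the theorem of
\cite{AF}, in its dihedral form.

\medskip
{\bf Theorem.} {\it Let $W$ be the dihedral group of order $2m$, $m\geq2$, and
let $\h$ be its reflection representation. Then
$$\dim_\C HP_0(\h\oplus\h^*/W)=\dim_\C HH_0\left(A_2(\C)^W\right)
=\lfloor m/2\rfloor.$$
In types $A_2$, $B_2$, $G_2$, where $m=3,4,6$, the common dimension is therefore
$1$, $2$, $3$.}

\medskip
We prove the three inequalities
$$\lfloor m/2\rfloor\leq\dim HH_0\leq\dim HP_0\leq\lfloor m/2\rfloor.$$
The middle one is the usual comparison of leading terms. The right one follows
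from three brackets with monomials, each having at most two terms. The left one
follows from a closed formula for $\lfloor m/2\rfloor$ traces.

The simplification lies in what can be left out. The proof has no separate
types, no representation theory of $\mathfrak{sl}(2)$, no Poincar\'e series, no
generating set of the algebra of invariants and no homological algebra. For
comparison, a quick derivation from the literature would combine three results:
the description of the $\mathfrak{sl}(2)$-invariants in
\cite[Proposition~3]{AF}, the degree bound obtained from regular sequences in
\cite[\S3]{EGPRS}, and the theorem of \cite{AFLS}. Here the first is replaced by
identities (\ref{e1}) and (\ref{e2}), the second by identity (\ref{e3}), and the
third by formula (\ref{tau}).

The ingredients have precedents. The use of $HH_0$ as a lower bound is standard;
see the introduction of \cite{EGPRS}. Our three brackets are analogues of those
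used for cyclic groups in \cite[\S2]{AF}, and \cite[\S\S6--7]{EGPRS} also
proceeds by direct computation. Our comparison with that paper concerns the
tools required and is not a line-by-line one; no priority is claimed for the
individual identities. Twisted traces on the Weyl algebra are classical (see
\cite{AFLS,Fe}), and we verify the one property of them that we need.

\parag Section 2 fixes the notation and proves the middle inequality. Section 3
proves the upper bound. Section 4 proves the lower bound, deduces the theorem,
and ends with some remarks.

\section{Method for the dihedral groups}

\parag {\bf Notation.} The group $W$ acts on the Euclidean plane, with complex
coordinate $z$. It is generated by the rotations $z\mapsto\zeta z$, where
$\zeta^m=1$, and the reflection $z\mapsto\bar z$. The space $\h$ is the
complexification of this plane. Take the basis $x_1=z$, $x_2=\bar z$ of $\h^*$
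and the dual basis $y_1,y_2$ of $\h$. Then
$S=\C[\h\oplus\h^*]=\C[x_1,y_1,x_2,y_2]$, with bracket
$$\{f,g\}=\sum_{i=1}^2\left(\partial_{x_i}f\,\partial_{y_i}g
-\partial_{y_i}f\,\partial_{x_i}g\right),$$
and the action of $W$ is generated by the following automorphisms:
$$\begin{array}{c|c|c|c|c}
 &x_1&y_1&x_2&y_2\\ \hline
r_\zeta\ \ (\zeta^m=1)&\zeta x_1&\zeta^{-1}y_1&\zeta^{-1}x_2&\zeta y_2\\ \hline
s&x_2&y_2&x_1&y_1
\end{array}$$
Put $t_i=x_iy_i$. The polynomials $x_1x_2$, $x_1^m+x_2^m$ and $t_1^k+t_2^k$
$(k\geq0)$ are invariant. We write $HP_0(S^W)$ for $HP_0(\h\oplus\h^*/W)$.

The Weyl algebra $A=A_2(\C)$ has generators $p_1,q_1,p_2,q_2$, with
$[p_i,q_j]=\delta_{ij}$ and $[p_1,p_2]=[q_1,q_2]=0$. The group $W$ acts on it by
the same table, with $p_i,q_i$ in place of $x_i,y_i$. The linear bijection
$$\nu:S\longrightarrow A,\qquad
x_1^ay_1^bx_2^cy_2^d\longmapsto p_1^aq_1^bp_2^cq_2^d,$$
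commutes with $r_\zeta$ and $s$. Hence $\nu(S^W)=A^W$.

\parag The two trace groups are compared as follows.

\begin{lemma}\label{compare}
If the classes of homogeneous elements $f_i\in S^W$ span $HP_0(S^W)$, then the
classes of the $\nu(f_i)$ span $HH_0(A^W)$. In particular,
$\dim HH_0(A^W)\leq\dim HP_0(S^W)$.
\end{lemma}

{\bf Proof.} Let $U=[A^W,A^W]+\sum_i\C\,\nu(f_i)$, and let $f\in S^W$ be
homogeneous of degree $n$. Write $f=\sum_i c_if_i+\sum_j\{g_j,h_j\}$, where
$c_i\in\C$ and $g_j,h_j$ are homogeneous invariants whose degrees add up to
$n+2$. By the relations of $A$, the commutator $[\nu(g_j),\nu(h_j)]$ equals
$\nu(\{g_j,h_j\})$ up to terms of degree $<n$. So $\nu(f)\in U+\nu(R)$ for some
$R\in S^W$ of degree $<n$, with $R=0$ if $n=0$. By induction on $n$, we get
$U=A^W$. For the last assertion, take a homogeneous basis of the graded space
$HP_0(S^W)$. $\Box$

\section{Calculations for $S^W$}

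\parag For any $f\in S$, let $\cl{f}\in HP_0(S^W)$ be the class of the average
$\frac1{|W|}\sum_{w\in W}w(f)$. The linear map $f\mapsto\cl{f}$ is surjective.
Averaging commutes with $\{h,-\}$ when $h$ is invariant, so
$$\cl{s(f)}=\cl{f},\qquad \cl{\{h,f\}}=0\qquad(f\in S,\ h\in S^W).$$
For integers $a,b,c,d\geq0$, put
$$M(a,b,c,d)=x_1^a\,\frac{y_1^b}{b!}\,x_2^c\,\frac{y_2^d}{d!},$$
and put $M(a,b,c,d)=0$ if $d<0$. The definition of the bracket gives
\begin{align}
\{t_1+t_2,\,M(a,b,c,d)\}&=(b+d-a-c)\,M(a,b,c,d),\label{e1}\\
\{x_1x_2,\,M(a,b+1,c-1,d)\}&=M(a,b,c,d)+M(a+1,b+1,c-1,d-1),\label{e2}\\
\{x_1^m+x_2^m,\,M(k-m+1,k+1,0,0)\}&=m\,M(k,k,0,0),\label{e3}
\end{align}
where $c\geq1$ in (\ref{e2}) and $k\geq m-1$ in (\ref{e3}). For (\ref{e2}), note
that $\{x_1x_2,-\}=x_2\partial_{y_1}+x_1\partial_{y_2}$. All three right-hand
sides have class zero.

\parag These identities give the upper bound.

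\begin{prop}\label{upper}
The classes of the $\lfloor m/2\rfloor$ elements $t_1^k+t_2^k$, with $k$ even
and $0\leq k\leq m-2$, span $HP_0(S^W)$.
\end{prop}

{\bf Proof.} Put $e_k=\cl{M(k,k,0,0)}$, so that $t_1^k+t_2^k$ has class
$2\,k!\,e_k$. Applying (\ref{e2}) $c$ times, we obtain
\begin{equation}\label{e4}
\cl{M(a,b,c,d)}=(-1)^c\,\cl{M(a+c,b+c,0,d-c)}.
\end{equation}
Suppose that $\cl{M(a,b,c,d)}\neq0$. By (\ref{e1}), $(a-b)+(c-d)=0$. Since $s$
exchanges $(a,b)$ and $(c,d)$, we may assume that $c\geq d$. The right-hand side
of (\ref{e4}) vanishes if $c>d$. Hence $c=d$ and $a=b$, and the class is
$(-1)^ce_{a+c}$. Thus the $e_k$ span $HP_0(S^W)$.

Using $s$ and then (\ref{e4}), we find $e_k=\cl{M(0,0,k,k)}=(-1)^ke_k$. So
$e_k=0$ for odd $k$. By (\ref{e3}), $e_k=0$ for $k\geq m-1$. $\Box$

\section{Calculations for $A^W$}

\parag Let $A_1(\C)$ have generators $p,q$ with $[p,q]=1$. For a complex number
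$\zeta\neq1$, define a linear form on $A_1(\C)$ by
\begin{equation}\label{tau}
\tau_\zeta(p^aq^b)=\delta_{a,b}\,\frac{a!}{(1-\zeta)^a}.
\end{equation}
When moreover $\zeta^m=1$, let $T_\zeta$ be the linear form
$\tau_\zeta\otimes\tau_{\zeta^{-1}}$ on $A=A_1(\C)\otimes A_1(\C)$.

\begin{lemma}\label{twist}
For all $u,v\in A$, we have $T_\zeta(uv)=T_\zeta(r_\zeta(v)\,u)$. In particular,
$T_\zeta$ vanishes on $[A^W,A^W]$.
\end{lemma}

{\bf Proof.} First let $u=p^aq^b\in A_1(\C)$. Then $pu-up=b\,p^aq^{b-1}$ and
$uq-qu=a\,p^{a-1}q^b$, so
\begin{align*}
\tau_\zeta(pu-up)&=\delta_{a+1,b}\,\frac{b!}{(1-\zeta)^{b-1}}
=(1-\zeta)\,\tau_\zeta(pu),\\
\tau_\zeta(uq-qu)&=\delta_{a,b+1}\,\frac{a!}{(1-\zeta)^{a-1}}
=(1-\zeta)\,\tau_\zeta(uq).
\end{align*}
That is, $\tau_\zeta(up)=\zeta\,\tau_\zeta(pu)$ and
$\tau_\zeta(uq)=\zeta^{-1}\tau_\zeta(qu)$. Apply this with $\zeta$ in the first
factor of $A$ and with $\zeta^{-1}$ in the second. It gives the stated identity,
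for all $u\in A$, when $v$ is one of $p_1,q_1,p_2,q_2$. If the identity holds
for $v$ and for $v'$, it holds for $vv'$, because
$$T_\zeta(uvv')=T_\zeta(r_\zeta(v')\,uv)=T_\zeta(r_\zeta(v)r_\zeta(v')\,u).$$
By linearity it holds for all $v$. $\Box$

\parag These forms give the lower bound.

\begin{prop}\label{lower}
The forms $T_\zeta$, for $\zeta=e^{2\pi ij/m}$ with
$1\leq j\leq\lfloor m/2\rfloor$, induce linearly independent forms on
$HH_0(A^W)$.
\end{prop}

{\bf Proof.} They are defined on $HH_0(A^W)$ by Lemma \ref{twist}. On the
invariants $u_k=p_1^kq_1^k+p_2^kq_2^k$ they take the values
$$\frac{T_\zeta(u_k)}{k!}=\left(\frac1{1-\zeta}\right)^k
+\left(\frac1{1-\zeta^{-1}}\right)^k\qquad(k\geq0).$$
For the chosen $\zeta$, the sets $\{\zeta,\zeta^{-1}\}$ are pairwise disjoint.
Geometric sequences with distinct ratios are linearly independent
(Vandermonde). Hence these $\lfloor m/2\rfloor$ sequences are linearly
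independent, and so are the forms. $\Box$

\parag {\bf Proof of the theorem.} Proposition \ref{lower}, Lemma \ref{compare}
and Proposition \ref{upper} give, in this order,
$$\lfloor m/2\rfloor\leq\dim HH_0(A^W)\leq\dim HP_0(S^W)
\leq\lfloor m/2\rfloor.\qquad\Box$$

\parag {\bf Remarks.}
\begin{description}
\item[\it i)] The spanning families are therefore bases. For $k$ even and
$0\leq k\leq m-2$, the classes of the $t_1^k+t_2^k$ form a basis of $HP_0(S^W)$,
and those of the $u_k=\nu(t_1^k+t_2^k)$ form a basis of $HH_0(A^W)$.

\item[\it ii)] Up to a nonzero scalar, the polynomial $D$ of \cite{AF} is
$t_1-t_2$. By (\ref{e4}), $\cl{t_1^at_2^c}=(-1)^ca!\,c!\,e_{a+c}$, so
$\cl{(t_1-t_2)^k}=(k+1)!\,e_k$. This recovers the bases $(1)$, $(1,D^2)$ and
$(1,D^2,D^4)$ found there for $A_2$, $B_2$ and $G_2$.

\item[\it iii)] Formula (\ref{tau}) comes from an ordinary trace. Let $q$ and
$p$ act on $\C[X]$ as $X$ and $d/dX$, and let $\rho(X^n)=\zeta^nX^n$. For
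$|\zeta|<1$, the diagonal entries of $p^aq^a\rho$ add up to
$\sum_{n\geq0}\frac{(n+a)!}{n!}\zeta^n=a!\,(1-\zeta)^{-a-1}$. Multiplying by
$1-\zeta$ gives (\ref{tau}).
\end{description}

\end{document}
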